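\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem*{restated}{Theorem~\ref{thm:main} (Restated)}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bits}{\{0,1\}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\no}{\mathsf{no}}
\newcommand{\Break}{\mathsf{Break}}
\newcommand{\Adv}{\mathsf{Adv}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{No Black-Box Errorless Oblivious Transfer Extension\\ from One-Way Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oblivious transfer (OT) extension protocol turns $s$ calls to an ideal OT into $n>s$ OTs. Such protocols allow secure computation to run almost entirely on symmetric-key cryptography.

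Beaver (STOC 1996) showed that any one-way function suffices to extend OT, but his protocol needs the code of the function. Ishai, Kilian, Nissim, and Petrank (CRYPTO 2003) gave a black-box protocol, but it needs a random oracle or a correlation-robust hash function. It has remained open whether black-box access to a one-way function is enough.

We prove that it is not, for all \emph{errorless} protocols, which may abort but never output a wrong value. This class includes both of the protocols above. No fully black-box errorless construction obtains even $s+1$ bit OTs from $s$ string OTs and a one-way function. This holds for semi-honest security, for any number of rounds, and with base OTs in both directions. The proof assigns a score to each party's view. In every successful execution one of the two scores is large, and yet the scores barely change when the one-way function is modified at a random point.
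\end{abstract}

\section{Introduction}

In an oblivious transfer (OT) \cite{Rab81,EGL85}, a sender holds two values, and a receiver learns the one of its choice. The sender does not learn the choice, and the receiver does not learn the other value. OT is complete for secure computation \cite{Yao86,GMW87,Kil88}. It is also expensive: by the work of Impagliazzo and Rudich \cite{IR89}, it has no black-box construction from one-way functions.

\emph{OT extension} limits this expense by deriving many OTs from a few \emph{base} OTs. Beaver \cite{Bea96} proved that extension is impossible without computational assumptions, and that it is possible from any one-way function. Lindell and Zarosim \cite{LZ13} later showed that one-way functions are necessary. Beaver's protocol evaluates a pseudorandom generator inside a garbled circuit, so it depends on the code of the one-way function.

Ishai, Kilian, Nissim, and Petrank \cite{IKNP03} attributed part of the inefficiency of Beaver's protocol to this non-black-box use. They gave a far more efficient protocol that only calls a hash function as an oracle. Their protocol and its successors (e.g., \cite{KK13,Roy22}) are now standard tools. However, they require the hash function to be \emph{correlation robust}, meaning that it stays pseudorandom on many inputs with a common secret offset. This leaves a basic question: can OT be extended with only black-box access to a one-way function?

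To our knowledge, the closest negative result is due to Garg, Mahmoody, Masny, and Meckler \cite{GMMM18}, who show that black-box extension needs one more round than the base OTs. Their bound holds for a random oracle. No argument of that kind can answer the question, since a random oracle does allow extension \cite{IKNP03}.

We study the following class of protocols. Let $\cF$ be the set of all length-preserving functions $f\colon\bits^*\to\bits^*$.

\begin{definition}\label{def:ext}
An \emph{errorless $(s,n)$-OT extension} is a two-party protocol $\Pi$ with security parameter $\lambda$, where $s=s(\lambda)$ and $n=n(\lambda)$. Alice's input is $n$ pairs of bits $(a_{i,0},a_{i,1})$, and Bob's input is $b\in\bits^n$. Both parties may query an oracle $f\in\cF$. They may make at most $s$ calls to an ideal $1$-out-of-$2$ string OT, at any time and with either party as the sender. We require the following.
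\begin{enumerate}
\item (Efficiency.) Each party halts within $T=T(\lambda)\ge n$ steps, whatever it receives, where $T$ is a polynomial.
\item (No errors.) For every $f\in\cF$, all inputs, and all coins, Bob outputs $(a_{i,b_i})_{i\in[n]}$ or $\bot$.
\item (Few aborts.) For every $f\in\cF$, on uniform inputs Bob outputs $\bot$ with probability at most $1/10$.
\end{enumerate}
\end{definition}

Every perfectly correct protocol is errorless. This covers the semi-honest protocols of \cite{IKNP03,KK13,Roy22}, which are correct for every choice of the hash function. Beaver's protocol also makes no errors when it is implemented with a perfectly correct garbling scheme.

We ask for very little privacy. Put $d_i=a_{i,0}\oplus a_{i,1}$. On uniform inputs, $b$ should look uniform given Alice's view, and $d$ should look uniform given Bob's view. The \emph{advantage} of a distinguisher refers to these two tests (Definition~\ref{def:priv}).

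\subsection{Our Results}

We answer the question in the negative for errorless protocols.

\begin{theorem}\label{thm:main}
Let $\Pi$ be an errorless $(s,n)$-OT extension with $n>s$. There exist $f\in\cF$, an oracle $\Break$, and a constant $\gamma>0$ such that the following hold.
\begin{enumerate}
\item Every oracle machine that makes at most $2^{\gamma\kappa}$ queries to $(f,\Break)$, each of length at most $2^{\gamma\kappa}$, inverts $f$ on $\kappa$-bit inputs with probability at most $2^{-\kappa/2}$ for all large $\kappa$.
\item There are two polynomial-time distinguishers, each making one query to $\Break$, such that for every large $\lambda$ one of them has advantage at least $1/200$ against $\Pi^f$.
\end{enumerate}
In particular, there is no fully black-box construction of errorless OT extension from one-way functions.
\end{theorem}

The threshold is exact, since $s$ OTs trivially give $s$ OTs. Thus a black-box one-way function does not add a single OT, even if it is exponentially hard. The theorem would fail if the protocol could use the code of $f$ \cite{Bea96}, or if $f$ could be treated as a random oracle \cite{IKNP03}. The theorem does \emph{not} cover protocols that output a wrong value with small but nonzero probability; see Section~\ref{sec:open}.

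The core of the proof is the following statement, which holds for every $f$ and involves no computational assumption. For positive reals $t,t'$, let $\Delta(t,t')=\max\{t/t',\,t'/t\}-1$.

\begin{proposition}\label{prop:score}
Let $\Pi$ be an errorless $(s,n)$-OT extension, and fix $\lambda$. For every party $P\in\{A,B\}$, view $V$ of $P$, string $e\in\bits^n$, and $f\in\cF$, there is a \emph{score} $S_P^f(V,e)>0$ with the following properties.
\begin{enumerate}
\item (Small on random strings.) For uniform $e$, we have $\E_e[S_P^f(V,e)]\le1$.
\item (Large on the secrets.) If $X$ and $Y$ are the views of Alice and Bob in an execution of $\Pi^f$ that does not abort, then
\[ S_A^f(X,b)\cdot S_B^f(Y,d)\ \ge\ 0.97\cdot 2^{n-s}. \]
\item (Low sensitivity.) For each $x\in\bits^*$, let $f_x\in\cF$ be any function that agrees with $f$ outside $x$. Then
\[ \sum_{x}\Delta\bigl(S_P^f(V,e),\,S_P^{f_x}(V,e)\bigr)\ \le\ L(\lambda):=600^3\,(8T^3)^4 . \]
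\end{enumerate}
\end{proposition}

\subsection{Technical Overview}

We outline the proof of Proposition~\ref{prop:score} and how it yields Theorem~\ref{thm:main}. The details are in Section~\ref{sec:main}.

\paragraph{Fixed Secrets.}
Suppose first that the parties never query $f$. Consider the messages of an execution, together with the choice bit and the delivered string of each base OT. The pairs of views consistent with this transcript form a rectangle. Since the protocol makes no errors, for each $i$ either $b_i$ or $d_i$ is constant on the rectangle.

Each party knows the transcript, except for the choice bits of the calls in which it was the sender. So the two parties together need to guess $s$ bits, and together they can then predict $n$ bits of each other's secrets. This is the source of the factor $2^{n-s}$. If the parties do query $f$, the same conclusion holds once we have read polynomially many values of $f$, chosen by a decision tree that depends on the transcript.

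\paragraph{The Obstacle.}
An attacker would like to run this tree for every guess, which takes exponentially many queries. We cannot simply supply an oracle that does so, because that oracle could also invert $f$. For example, a protocol may lengthen a base OT by using its two strings as seeds of a pseudorandom generator. This step is provably secure, so a harmless oracle must not confirm a guess for the hidden seed. On the other hand, the oracle must confirm a guess for the secret offset in \cite{IKNP03}.

The difference lies in how the evidence is spread. In the first case all of it passes through a few values of $f$. In the second case each of many values contributes a little. We therefore \emph{cap} the amount that any single value of $f$ can contribute to a score.

\paragraph{Queries That Go Unanswered.}
To define the cap, we need to know what the tree would do without a given value. We allow a query $z$ to receive the reply ``Alice did not ask $z$'' or ``Bob did not ask $z$'' in place of $f(z)$. The tree still fixes one secret per coordinate, provided that the replies are true (Lemma~\ref{lem:tree}). The reason is that such a point cannot cause a conflict between a view of Alice and a view of Bob.

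\paragraph{Trading One Score Against the Other.}
Both parties evaluate the \emph{same} tree from the leaves up. At each node, a party puts a small weight $\eta$ on each of the two refusals, and the rest on the answer. If Bob asked $z$ himself, he reads the answer from his view. Otherwise he reads $f(z)$, but he caps the value of that branch at $\eta^{-2}$ times the value of the branch ``Bob did not ask $z$.'' Alice does the same.

The cap can destroy most of one party's score, but it does not hurt the \emph{product} of the two scores. Suppose that Bob's cap takes effect. Then the refusal ``Bob did not ask $z$'' is true, and we follow that branch in the analysis. Bob gains a factor of about $1/\eta$ over this branch, and Alice loses only a factor of $\eta$ (Lemma~\ref{lem:product}).

\paragraph{From Scores to an Oracle.}
We implement the cap with the parallel sum $\alpha\beta/(\alpha+\beta)$ rather than a minimum. Relative changes then propagate up the tree as convex combinations. As a result, the total sensitivity is polynomial in the height of the tree, although the tree reads exponentially many points (Lemma~\ref{lem:sens}). The oracle $\Break$ compares a score with a hidden random threshold. Planting an inversion challenge at a random point almost never changes its answers, so $f$ remains one-way.

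\subsection{Open Questions}\label{sec:open}

\paragraph{Protocols with Errors.}
We use the absence of errors to combine two arbitrary compatible views into a correct execution (Claim~\ref{clm:cross}). We do not know how to handle a negligible probability of a wrong output. One would like to replace our tree by the heavy-query learners of \cite{IR89,BM09}. These fail with inverse-polynomial probability, whereas our analysis needs the tree to succeed for exponentially many patterns of refusals at once.

\paragraph{Stronger Primitives and Reductions.}
Does the separation hold for one-way permutations, or for collision-resistant hash functions? Our proof covers neither. We also treat only uniform reductions, and leave reductions with oracle-dependent advice open.

\subsection{Other Related Work}

\paragraph{Lower Bounds for OT.}
Beaver's information-theoretic impossibility result was refined in \cite{DM99,WW10}, and Prabhakaran and Prabhakaran \cite{PP14} treat string OTs in both directions. Our warm-up (Section~\ref{sec:warm}) is a form of the classical rectangle argument for this setting. A recent preprint \cite{VOLE26} proves black-box limitations for pseudorandom correlation functions for vector oblivious linear evaluation. Those are non-interactive objects, while we allow arbitrary interaction. Mahmoody and Pass \cite{MP12} show that black-box and non-black-box uses of a primitive differ in power for non-interactive commitments. Theorem~\ref{thm:main} and \cite{Bea96} give such a gap for plain one-way functions.

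\paragraph{Techniques.}
We use the two-oracle form of black-box separation \cite{Sim98,HR04,RTV04}. Our tree adapts the certificate argument of Blum and Impagliazzo \cite{BI87}, which Brakerski, Katz, Segev, and Yerukhimovich \cite{BKSY11} applied to perfectly correct key agreement. Proving one-wayness from the stability of a breaking oracle is an established method \cite{Sim98,BH13}, and we take the idea of randomized thresholds from Bitansky, Degwekar, and Vaikuntanathan \cite{BDV17}. Replacing a sensitive function by a nearby insensitive one is familiar from Lipschitz extensions in differential privacy \cite{BBDS13,KNRS13}. The parallel sum and its concavity are classical \cite{AD69}. The new ingredients are the tree that tolerates refusals and the pair of capped scores defined on it.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $e_I$ for the restriction of a string $e$ to the coordinates in $I$. A \emph{random} $f\in\cF$ has independent uniform values. For $\alpha,\beta>0$, the \emph{parallel sum} is
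\[ \alpha\parallel\beta=\frac{\alpha\beta}{\alpha+\beta}=\frac{\alpha}{1+\alpha/\beta}. \]
It is positive, increasing in both arguments, and at most $\min\{\alpha,\beta\}$.

As usual, the messages sent so far determine whether the next step of a protocol is a message or a call to the ideal OT, and who the sender is.

A \emph{view} $V$ of a party records a complete run of its program: its input, its coins, its messages, its inputs to and outputs from the ideal OT, and its oracle queries with their answers. We require the answers to agree with some member of $\cF$, not necessarily with the oracle $f$ at hand. We write $Q(V)$ for the set of queries in $V$, and $V(z)$ for the answer to $z\in Q(V)$. Thus $|Q(V)|\le T$. We use $X$ for views of Alice and $Y$ for views of Bob, and we write $d_i(X)$ and $b_i(Y)$ for the corresponding input bits.

A \emph{transcript} $\tau$ lists the messages and, for each call to the ideal OT, the choice bit and the delivered string. A view is \emph{consistent} with $\tau$ if it has the same messages and the following holds for each call. If the party is the receiver, its choice bit and received string are those in $\tau$. If it is the sender, then the string that it offers for the choice bit in $\tau$ is the delivered string in $\tau$.

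Let $k(V)$ be the number of calls in $V$ in which the party is the sender. Exactly $2^{k(V)}$ transcripts are consistent with $V$, one for each setting of the choice bits of these calls. In every execution, $k(X)+k(Y)\le s$.

\begin{definition}[Privacy and Black-Box Constructions]\label{def:priv}
Run $\Pi^f$ on uniform inputs, let $X$ and $Y$ be the views, and let $e\in\bits^n$ be uniform and independent of them. The two advantages of a distinguisher $D$, which also receives $1^\lambda$, are
\begin{align*}
\Adv_A(D)&=\Pr[D(X,b)=1]-\Pr[D(X,e)=1],\\
\Adv_B(D)&=\Pr[D(Y,d)=1]-\Pr[D(Y,e)=1].
\end{align*}
We call $\Pi$ a \emph{fully black-box construction from one-way functions} \cite{RTV04} if there is a probabilistic polynomial-time oracle machine $R$ with the following property. For every $f\in\cF$ and every $D$, efficient or not, if $\Adv_A(D)$ or $\Adv_B(D)$ is non-negligible, then $R^{f,D}$ inverts $f$ with non-negligible probability.
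\end{definition}

Standard semi-honest security implies this form of privacy. Indeed, a simulated view of Alice is independent of $b$. A simulated view of Bob depends only on $b$ and $(a_{i,b_i})_i$, so it is independent of $d$.

\section{The Black-Box Separation}\label{sec:main}

Fix an errorless $(s,n)$-OT extension $\Pi$. We also fix $\lambda$ until Section~\ref{sec:oracle}. We begin with protocols that ignore their oracle, where the scores are simple. We then prove Proposition~\ref{prop:score} in general, and finally construct $\Break$.

\subsection{Warm-up: Protocols Without Oracle Queries}\label{sec:warm}

The following definition and claim apply to all protocols.

\begin{definition}
A \emph{$\tau$-pair} is a pair of views $(X,Y)$, both consistent with $\tau$, such that $X(z)=Y(z)$ for all $z\in Q(X)\cap Q(Y)$ and Bob's output in $Y$ is not $\bot$. Its \emph{type at $i$} is $(d_i(X),b_i(Y))$. Two types are \emph{opposite} if they differ in both coordinates.
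\end{definition}

\begin{claim}\label{clm:cross}
If $(X,Y)$, $(X,Y')$, $(X',Y)$, and $(X',Y')$ are all $\tau$-pairs, then for every $i$ the types of $(X,Y)$ and $(X',Y')$ at $i$ are not opposite.
\end{claim}
\begin{proof}
Consider any $\tau$-pair $(X,Y)$. Choose $f\in\cF$ that agrees with the answers in both views, and run $\Pi^f$ with the inputs and coins in these views. By induction on the steps, each party receives exactly what its view records. For oracle answers this follows from the choice of $f$. For messages and OT calls it follows from consistency with $\tau$. Hence Bob's view is $Y$. His output is not $\bot$, so it is correct, and its $i$-th bit is
\[ o_i(Y)=a_{i,0}(X)\oplus d_i(X)\,b_i(Y). \]
Add this identity modulo $2$ over the four pairs. The terms $o_i$ and $a_{i,0}$ cancel, which leaves
\[ \bigl(d_i(X)\oplus d_i(X')\bigr)\bigl(b_i(Y)\oplus b_i(Y')\bigr)=0.\qedhere \]
\end{proof}

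\begin{remark}\label{rem:types}
If a set of types contains no two opposite types, then one of the two coordinates is constant on it. Indeed, if the first coordinate is not constant, the set contains $(0,c)$ and $(1,c)$ for some $c$. Every type with second coordinate $1-c$ is opposite to one of these.
\end{remark}

Suppose now that the parties make no queries. Then any two $\tau$-pairs satisfy the hypothesis of Claim~\ref{clm:cross}. By Remark~\ref{rem:types}, $\tau$ determines a partition $[n]=I_A\cup I_B$ and a string $g\in\bits^n$ such that every $\tau$-pair has $b_{I_A}=g_{I_A}$ and $d_{I_B}=g_{I_B}$. Let party $P$ average the quantity
\[ 2^{|I_P|}\cdot\mathbf{1}[e_{I_P}=g_{I_P}] \]
over the $2^{k(V)}$ transcripts consistent with its view $V$. This average has mean $1$ for uniform $e$. On the true secrets, the true transcript alone shows that the product of the two averages is at least $2^{|I_A|-k(X)}\cdot2^{|I_B|-k(Y)}\ge2^{n-s}$.

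\subsection{Fixing the Secrets When Queries May Be Refused}

A \emph{reply} to a query $z$ is either a string in $\bits^{|z|}$ or one of the two refusals $\no_A$ and $\no_B$. A \emph{state} $u$ is a list of distinct queries together with their replies. The points listed in $u$ are \emph{closed}, and all other points are \emph{open}. A $\tau$-pair $(X,Y)$ \emph{survives} $u$ if every entry $(z,r)$ of $u$ satisfies the following.
\begin{itemize}
\item If $r$ is a string, then each of $X$ and $Y$ that queries $z$ has the answer $r$.
\item If $r=\no_A$, then $z\notin Q(X)$.
\item If $r=\no_B$, then $z\notin Q(Y)$.
\end{itemize}
A pair that survives a state also survives its prefixes. The \emph{queries of a pair} $(X,Y)$ are the at most $2T$ points of $Q(X)\cup Q(Y)$.

\begin{claim}\label{clm:share}
If two $\tau$-pairs survive $u$ and have opposite types at some $i$, then they have an open query in common.
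\end{claim}
\begin{proof}
Suppose that the pairs $(X,Y)$ and $(X',Y')$ have no open query in common. Let $z\in Q(X)\cap Q(Y')$. Then $z$ is closed. Its reply is not $\no_A$ because $z\in Q(X)$, and it is not $\no_B$ because $z\in Q(Y')$. So the reply is a string, and this string equals both $X(z)$ and $Y'(z)$. Hence $(X,Y')$ is a $\tau$-pair. By symmetry, so is $(X',Y)$. This contradicts Claim~\ref{clm:cross}.
\end{proof}

We consider decision trees whose nodes are states. The root is the empty state. An internal node $u$ is labeled by an open point $z_u$, and it has one child $u\cdot r$ for each reply $r$ to $z_u$. In particular, no point is asked twice on a path. Set $m=8T^3$.

\begin{lemma}\label{lem:tree}
For every transcript $\tau$ there is a decision tree $\cT_\tau$ of height at most $m$ with the following property. Each leaf is labeled by a partition $[n]=I_A\cup I_B$ and a string $g\in\bits^n$. Every $\tau$-pair $(X,Y)$ that survives the leaf satisfies $b_i(Y)=g_i$ for $i\in I_A$ and $d_i(X)=g_i$ for $i\in I_B$.
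\end{lemma}
\begin{proof}
The tree has one phase for each $(i,c)\in[n]\times\bits$. The phase repeats the following round for as long as there are surviving pairs of both types $(0,c)$ and $(1,1-c)$ at $i$: take the first surviving pair of type $(0,c)$ in some fixed order, and ask all of its open queries.

Suppose that round $j$ takes place, and let $(X',Y')$ be a pair of type $(1,1-c)$ that survives at its start. This pair also survived at the start of each earlier round. By Claim~\ref{clm:share}, each of the rounds $1,\dots,j$ closes one of its open queries. Therefore $j\le2T$. Each round asks at most $2T$ queries, so the height is at most $2n\cdot2T\cdot2T\le m$.

The set of surviving pairs only shrinks along a path. At a leaf, therefore, no two surviving pairs have opposite types at any $i$. By Remark~\ref{rem:types}, for each $i$ one of $b_i$ and $d_i$ is constant on the surviving pairs. In the first case put $i$ in $I_A$, and otherwise put it in $I_B$. Let $g_i$ be the constant value, chosen arbitrarily if no pair survives.
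\end{proof}

\subsection{The Capped Scores}

Fix one tree $\cT_\tau$ for each $\tau$. These trees do not depend on $f$. Set $\eta=1/(600m)$.

\begin{definition}[Scores]\label{def:score}
Given $P$, $V$, $e$, and $f$, assign a positive \emph{value} $Z(u)$ to each node $u$ of $\cT_\tau$ as follows. At a leaf with labels $I_A,I_B,g$, let
\[ Z(u)=0.01+0.99\cdot2^{|I_P|}\cdot\mathbf{1}[e_{I_P}=g_{I_P}]. \]
At an internal node with label $z=z_u$, let
\begin{equation}\label{eq:Z}
Z(u)=(1-2\eta)\,W(u)+\eta\,Z(u\cdot\no_A)+\eta\,Z(u\cdot\no_B),
\end{equation}
where
\[
W(u)=\begin{cases}
Z(u\cdot V(z)) & \text{if } z\in Q(V),\\[2pt]
Z(u\cdot f(z))\parallel\bigl(\eta^{-2}Z(u\cdot\no_P)\bigr) & \text{if } z\notin Q(V).
\end{cases}
\]
The score $S_P^f(V,e)$ is the average of the value of the root of $\cT_\tau$ over the $2^{k(V)}$ transcripts $\tau$ consistent with $V$.
\end{definition}

We verify the three parts of Proposition~\ref{prop:score} in order. Let $h(u)$ be the height of the subtree rooted at $u$.

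\begin{claim}\label{clm:mean}
For uniform $e$, we have $\E_e[S_P^f(V,e)]\le1$.
\end{claim}
\begin{proof}
The value of each leaf has mean $1$. Since $\alpha\parallel\beta\le\alpha$, the value of an internal node is at most a convex combination of the values of three of its children. Neither these children nor the coefficients depend on $e$. By induction, the value of every node has mean at most $1$.
\end{proof}

The next lemma shows that the caps cost almost nothing when the two scores are taken together.

\begin{lemma}\label{lem:product}
If $X$ and $Y$ are the views in an execution of $\Pi^f$ that does not abort, then $S_A^f(X,b)\cdot S_B^f(Y,d)\ge0.97\cdot2^{n-s}$.
\end{lemma}
\begin{proof}
Let $\tau$ be the transcript of the execution, so that $(X,Y)$ is a $\tau$-pair. Write $V_A=X$ and $V_B=Y$. Let $Z_A,W_A$ be the values on $\cT_\tau$ for $(A,X,b,f)$, and let $Z_B,W_B$ be those for $(B,Y,d,f)$. We show by induction on $h(u)$ that every node $u$ survived by $(X,Y)$ satisfies
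\begin{equation}\label{eq:ind}
Z_A(u)\,Z_B(u)\ \ge\ 0.99^2\cdot2^n\cdot(1-6\eta)^{h(u)}.
\end{equation}
At a leaf, both indicators equal $1$ by Lemma~\ref{lem:tree}, and $|I_A|+|I_B|=n$. So \eqref{eq:ind} holds.

Now let $u$ be an internal node. Put $z=z_u$ and $v=u\cdot f(z)$. Say that party $P$ is \emph{capped} if $z\notin Q(V_P)$ and $Z_P(v)>\eta^{-1}Z_P(u\cdot\no_P)$. In both cases below we use $(1-2\eta)/(1+\eta)\ge1-3\eta$.

\smallskip\noindent\emph{Case 1: neither party is capped.}
Both views agree with $f$, so $(X,Y)$ survives $v$. If $z\in Q(V_P)$, then $W_P(u)=Z_P(v)$. Otherwise $\eta^{-2}Z_P(u\cdot\no_P)\ge\eta^{-1}Z_P(v)$, and so $W_P(u)\ge Z_P(v)/(1+\eta)$. In either case, \eqref{eq:Z} gives $Z_P(u)\ge(1-3\eta)Z_P(v)$. Hence
\[ Z_A(u)Z_B(u)\ge(1-6\eta)\,Z_A(v)Z_B(v). \]

\smallskip\noindent\emph{Case 2: some party $P$ is capped.}
Let $w=u\cdot\no_P$. Since $z\notin Q(V_P)$, the pair $(X,Y)$ survives $w$. By monotonicity of the parallel sum,
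\[ W_P(u)\ \ge\ \bigl(\eta^{-1}Z_P(w)\bigr)\parallel\bigl(\eta^{-2}Z_P(w)\bigr)=\frac{\eta^{-1}Z_P(w)}{1+\eta}. \]
Thus $Z_P(u)\ge(1-3\eta)\,\eta^{-1}Z_P(w)$. For the other party $P'$, equation \eqref{eq:Z} gives $Z_{P'}(u)\ge\eta\,Z_{P'}(w)$. Hence
\[ Z_A(u)Z_B(u)\ge(1-3\eta)\,Z_A(w)Z_B(w). \]

In both cases \eqref{eq:ind} follows from the induction hypothesis. The pair survives the root, and $(1-6\eta)^m\ge1-6\eta m=0.99$. So the product of the two root values is at least $0.99^3\cdot2^n\ge0.97\cdot2^n$. Finally, $\tau$ has weight $2^{-k(X)}$ in Alice's score and weight $2^{-k(Y)}$ in Bob's score, and $k(X)+k(Y)\le s$.
\end{proof}

To bound the sensitivity, we first record how relative changes pass through the two operations in Definition~\ref{def:score}.

\begin{claim}\label{clm:convex}
Let $F$ be a linear function with positive coefficients, or the parallel sum. For every positive vector $\alpha$ there are weights $p_j\ge0$ with $\sum_jp_j=1$ such that, for every positive vector $\alpha'$,
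\[ \Delta\bigl(F(\alpha),F(\alpha')\bigr)\le\sum_jp_j\,\Delta(\alpha_j,\alpha_j'). \]
\end{claim}
\begin{proof}
Let $\rho_j=\alpha_j'/\alpha_j$. If $F(\alpha)=\sum_jc_j\alpha_j$, take $p_j=c_j\alpha_j/F(\alpha)$. Then $F(\alpha')/F(\alpha)=\sum_jp_j\rho_j$, and convexity of $t\mapsto1/t$ gives $F(\alpha)/F(\alpha')\le\sum_jp_j/\rho_j$.

If $F$ is the parallel sum, then $1/F(\alpha)=1/\alpha_1+1/\alpha_2$, and we take $p_j=F(\alpha)/\alpha_j$. Then $F(\alpha)/F(\alpha')=\sum_jp_j/\rho_j$, and convexity gives $F(\alpha')/F(\alpha)\le\sum_jp_j\rho_j$.

In both cases, each of the two ratios is at most $\sum_jp_j\max\{\rho_j,1/\rho_j\}=1+\sum_jp_j\Delta(\alpha_j,\alpha_j')$.
\end{proof}

The point of Claim~\ref{clm:convex} is that the weights do not depend on $\alpha'$. This lets us sum over all modifications of $f$ at once.

\begin{lemma}\label{lem:sens}
For each $x$, let $f_x\in\cF$ agree with $f$ outside $x$. Then for all $P$, $V$, and $e$,
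\[ \sum_x\Delta\bigl(S_P^f(V,e),S_P^{f_x}(V,e)\bigr)\le m\,\eta^{-3}. \]
\end{lemma}
\begin{proof}
Fix $\tau$. Let $Z$ and $Z^x$ be the values on $\cT_\tau$ under $f$ and $f_x$, and define
\[ \sigma(u)=\sum_x\Delta\bigl(Z(u),Z^x(u)\bigr). \]
We show by induction that $\sigma(u)\le h(u)\,\eta^{-3}$. The values of the leaves do not depend on the oracle, so $\sigma(u)=0$ at a leaf. Let $u$ be an internal node with label $z$.

For $x\ne z$ we have $f_x(z)=f(z)$. So $Z(u)$ and $Z^x(u)$ are given by the same formula in the same three children. Apply Claim~\ref{clm:convex} to \eqref{eq:Z}, and again to the parallel sum if there is one. Scaling both arguments of $\Delta$ by $\eta^{-2}$ does not change it. We obtain weights $p_v\ge0$ on the three children $v$, summing to $1$ and independent of $x$, such that
\[ \Delta\bigl(Z(u),Z^x(u)\bigr)\le\sum_vp_v\,\Delta\bigl(Z(v),Z^x(v)\bigr). \]
Summing over $x\ne z$, these terms contribute at most $\sum_vp_v\,\sigma(v)\le(h(u)-1)\,\eta^{-3}$ to $\sigma(u)$.

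It remains to consider $x=z$. The point $z$ is not asked again below $u$, so every child of $u$ has the same value under $f$ and $f_z$. If $z\in Q(V)$, then $Z^z(u)=Z(u)$. Otherwise, let $M=\eta Z(u\cdot\no_A)+\eta Z(u\cdot\no_B)$. Under either oracle,
\[ 0<W(u)\le\eta^{-2}Z(u\cdot\no_P)\le\eta^{-3}M. \]
So both $Z(u)$ and $Z^z(u)$ lie in $[M,(1+\eta^{-3})M]$, and this term contributes at most $\eta^{-3}$. This completes the induction.

The score is an average of root values. One more application of Claim~\ref{clm:convex} proves the lemma.
\end{proof}

Since $m\eta^{-3}=600^3m^4=L(\lambda)$, Claim~\ref{clm:mean} and Lemmas~\ref{lem:product} and~\ref{lem:sens} prove Proposition~\ref{prop:score}.

\begin{remark}
Lemma~\ref{lem:sens} does not assume that $V$ comes from an execution with the oracle $f$. This matters because a reduction may submit any view that it likes.
\end{remark}

\subsection{The Separating Oracle}\label{sec:oracle}

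From now on $n>s$. We may assume that $T$, and hence $L$, is nondecreasing. Let $\varphi(t)=t/(t+20)$. This function is increasing and concave, with $\varphi(0)=0$, so it is subadditive. For $t\ge t'>0$ we have $\varphi(t)/\varphi(t')\le t/t'$ and $\varphi(t')\le1$. Therefore
\begin{equation}\label{eq:phi}
|\varphi(t)-\varphi(t')|\le\Delta(t,t')\qquad\text{for all }t,t'>0.
\end{equation}

A \emph{valid query} is a tuple $w=(1^\lambda,P,V,e,r)$, where $V$ is a view of $P$ for the parameter $\lambda$, $e\in\bits^{n(\lambda)}$, and $r\in\bits^\lambda$. For each valid query, choose an independent uniform threshold $\theta_w\in[0,1]$. Define
\[ \Break^{f,\theta}(w)=\mathbf{1}\bigl[\theta_w\le\varphi\bigl(S_P^f(V,e)\bigr)\bigr], \]
and let the oracle return $0$ on all other strings. On input $(V,e)$, the distinguisher $D_P$ chooses $r$ uniformly and outputs $\Break^{f,\theta}(1^\lambda,P,V,e,r)$.

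\begin{lemma}\label{lem:break}
Fix any $f\in\cF$. With probability $1$ over $\theta$, for all large $\lambda$ we have $\Adv_A(D_A)+\Adv_B(D_B)\ge1/100$.
\end{lemma}
\begin{proof}
Fix $\lambda$. Let $G_r\in[-2,2]$ be the sum of the two advantages when the last coordinate of the query is fixed to $r$. The quantity to be bounded is the average of the $2^\lambda$ variables $G_r$. They depend on disjoint sets of thresholds, so they are independent. Each has mean
\[ \mu=\E\bigl[\varphi(S_A^f(X,b))+\varphi(S_B^f(Y,d))\bigr]-\E\bigl[\varphi(S_A^f(X,e))+\varphi(S_B^f(Y,e))\bigr]. \]

By Claim~\ref{clm:mean} and Jensen's inequality, the second expectation is at most $2\varphi(1)=2/21$. With probability at least $9/10$ the execution does not abort. In that case Lemma~\ref{lem:product} and $n-s\ge1$ give
\[ S_A^f(X,b)+S_B^f(Y,d)\ge2\sqrt{1.94}>2.7. \]
By subadditivity, the first expectation is at least $0.9\,\varphi(2.7)$. Hence
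\[ \mu\ \ge\ 0.9\cdot\frac{2.7}{22.7}-\frac{2}{21}\ >\ 0.011. \]
By Hoeffding's inequality, the average of the $G_r$ is below $0.01$ with probability $\exp(-\Omega(2^\lambda))$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{lemma}\label{lem:oneway}
Let $R$ be an oracle algorithm that makes at most $q$ queries, each of length at most $q$. For random $f$ and $\theta$, and uniform $x\in\bits^\kappa$,
\[ \Pr\Bigl[R^{f,\Break^{f,\theta}}(f(x))\in f^{-1}(f(x))\Bigr]\ \le\ \frac{\kappa\,(qL(q)+1)}{2^\kappa}+\frac{1}{\kappa!}. \]
\end{lemma}
\begin{proof}
We may assume that $R$ is deterministic and never repeats a query. Choose a random $f_0\in\cF$ and uniform $x,y\in\bits^\kappa$, all independently. Let $f$ equal $f_0$ except that $f(x)=y$. Then $f$ is a random function independent of $x$, so this is the experiment in the statement.

We first bound the probability that $R$ outputs $x$ itself. Fix $f_0$ and $y$. The \emph{reference run} is the run of $R(y)$ with the oracles $f_0$ and $\Break^{f_0,\theta}$. It is independent of $x$. The real run coincides with it unless some query of the reference run is answered differently by $f$ or $\Break^{f,\theta}$. Consider the $j$-th query of the reference run.
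\begin{itemize}
\item If it is a query to the function, its answer changes only if it equals $x$. This has probability at most $2^{-\kappa}$.
\item Suppose that it is a valid query $w=(1^\lambda,P,V,e,r)$ to $\Break$, so that $\lambda\le q$. The earlier answers in the reference run involve only other thresholds. Conditioned on them, $\theta_w$ and $x$ are still uniform and independent. By \eqref{eq:phi} and Lemma~\ref{lem:sens}, the answer changes with probability
\[ \E_x\Bigl|\varphi\bigl(S_P^{f_0}(V,e)\bigr)-\varphi\bigl(S_P^{f}(V,e)\bigr)\Bigr|\le\frac{L(q)}{2^\kappa}. \]
\end{itemize}
The reference run outputs $x$ with probability at most $2^{-\kappa}$. By a union bound, the real run outputs $x$ with probability at most $\varepsilon:=(qL(q)+1)/2^\kappa$.

Conditioned on $f$, $\theta$, and $y$, the output of the real run is fixed and $x$ is uniform in $f^{-1}(y)$. Hence the probability that $R$ finds a preimage and $|f^{-1}(y)|\le\kappa$ is at most $\kappa\varepsilon$. Finally, if $|f^{-1}(y)|>\kappa$, then at least $\kappa$ points other than $x$ map to $y$. This has probability at most $\binom{2^\kappa}{\kappa}2^{-\kappa^2}\le1/\kappa!$.
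\end{proof}

We can now complete the proof of the main theorem.

\begin{restated}
Let $\Pi$ be an errorless $(s,n)$-OT extension with $n>s$. There exist $f\in\cF$ and an oracle $\Break$ such that $f$ is exponentially one-way relative to $(f,\Break)$, while for every large $\lambda$ one of $D_A$ and $D_B$ has advantage at least $1/200$. In particular, $\Pi$ is not a fully black-box construction from one-way functions.
\end{restated}
\begin{proof}
Choose a constant $c$ such that $qL(q)+1\le q^c$ for all $q\ge2$, and let $\gamma=1/(4c)$. Choose $f$ and $\theta$ at random.

Fix an oracle machine that makes at most $2^{\gamma\kappa}$ queries, each of length at most $2^{\gamma\kappa}$, on inputs of length $\kappa$. We may enforce this budget for all oracles by halting the machine when it is exceeded. By Lemma~\ref{lem:oneway}, for large $\kappa$ its expected inversion probability is at most $\kappa2^{-3\kappa/4}+1/\kappa!$. By Markov's inequality, its inversion probability exceeds $2^{-\kappa/2}$ for a set of pairs $(f,\theta)$ of measure at most
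\[ \kappa\,2^{-\kappa/4}+2^{\kappa/2}/\kappa!. \]
This is summable over $\kappa$, and there are countably many machines. By the Borel--Cantelli lemma, the first part of Theorem~\ref{thm:main} holds with probability $1$. By Lemma~\ref{lem:break}, so does the second. Fix $(f,\theta)$ for which both parts hold, and let $\Break=\Break^{f,\theta}$.

For some $P\in\{A,B\}$, we have $\Adv_P(D_P)\ge1/200$ for infinitely many $\lambda$. If $\Pi$ were a fully black-box construction with reduction $R$, then $R^{f,D_P}$ would invert $f$ with non-negligible probability. But $R^{f,D_P}$ is a polynomial-time machine with oracle access to $(f,\Break)$, which contradicts the first part.
\end{proof}

\begin{thebibliography}{GMMM18}
\small
\bibitem[AD69]{AD69} W. N. Anderson and R. J. Duffin. Series and parallel addition of matrices. \emph{J. Math. Anal. Appl.}, 26, 1969.
\bibitem[BBDS13]{BBDS13} J. Blocki, A. Blum, A. Datta, and O. Sheffet. Differentially private data analysis of social networks via restricted sensitivity. In \emph{ITCS}, 2013.
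\bibitem[BDV17]{BDV17} N. Bitansky, A. Degwekar, and V. Vaikuntanathan. Structure vs.\ hardness through the obfuscation lens. In \emph{CRYPTO}, 2017.
\bibitem[Bea96]{Bea96} D. Beaver. Correlated pseudorandomness and the complexity of private computations. In \emph{STOC}, 1996.
\bibitem[BH13]{BH13} K. Barhum and T. Holenstein. A cookbook for black-box separations and a recipe for UOWHFs. In \emph{TCC}, 2013.
\bibitem[BI87]{BI87} M. Blum and R. Impagliazzo. Generic oracles and oracle classes. In \emph{FOCS}, 1987.
\bibitem[BKSY11]{BKSY11} Z. Brakerski, J. Katz, G. Segev, and A. Yerukhimovich. Limits on the power of zero-knowledge proofs in cryptographic constructions. In \emph{TCC}, 2011.
\bibitem[BM09]{BM09} B. Barak and M. Mahmoody-Ghidary. Merkle puzzles are optimal: an $O(n^2)$-query attack on any key exchange from a random oracle. In \emph{CRYPTO}, 2009.
\bibitem[DM99]{DM99} Y. Dodis and S. Micali. Lower bounds for oblivious transfer reductions. In \emph{EUROCRYPT}, 1999.
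\bibitem[EGL85]{EGL85} S. Even, O. Goldreich, and A. Lempel. A randomized protocol for signing contracts. \emph{Commun. ACM}, 28(6), 1985.
\bibitem[GMMM18]{GMMM18} S. Garg, M. Mahmoody, D. Masny, and I. Meckler. On the round complexity of OT extension. In \emph{CRYPTO}, 2018.
\bibitem[GMW87]{GMW87} O. Goldreich, S. Micali, and A. Wigderson. How to play any mental game. In \emph{STOC}, 1987.
\bibitem[HR04]{HR04} C.-Y. Hsiao and L. Reyzin. Finding collisions on a public road, or do secure hash functions need secret coins? In \emph{CRYPTO}, 2004.
\bibitem[IKNP03]{IKNP03} Y. Ishai, J. Kilian, K. Nissim, and E. Petrank. Extending oblivious transfers efficiently. In \emph{CRYPTO}, 2003.
\bibitem[IR89]{IR89} R. Impagliazzo and S. Rudich. Limits on the provable consequences of one-way permutations. In \emph{STOC}, 1989.
\bibitem[Kil88]{Kil88} J. Kilian. Founding cryptography on oblivious transfer. In \emph{STOC}, 1988.
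\bibitem[KK13]{KK13} V. Kolesnikov and R. Kumaresan. Improved OT extension for transferring short secrets. In \emph{CRYPTO}, 2013.
\bibitem[KNRS13]{KNRS13} S. P. Kasiviswanathan, K. Nissim, S. Raskhodnikova, and A. Smith. Analyzing graphs with node differential privacy. In \emph{TCC}, 2013.
\bibitem[LZ13]{LZ13} Y. Lindell and H. Zarosim. On the feasibility of extending oblivious transfer. In \emph{TCC}, 2013.
\bibitem[MP12]{MP12} M. Mahmoody and R. Pass. The curious case of non-interactive commitments: on the power of black-box vs.\ non-black-box use of primitives. In \emph{CRYPTO}, 2012.
\bibitem[PP14]{PP14} V. M. Prabhakaran and M. M. Prabhakaran. Assisted common information with an application to secure two-party sampling. \emph{IEEE Trans. Inf. Theory}, 60(6), 2014.
\bibitem[Rab81]{Rab81} M. O. Rabin. How to exchange secrets by oblivious transfer. Technical Report TR-81, Harvard University, 1981.
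\bibitem[Roy22]{Roy22} L. Roy. SoftSpokenOT: quieter OT extension from small-field silent VOLE in the Minicrypt model. In \emph{CRYPTO}, 2022.
\bibitem[RTV04]{RTV04} O. Reingold, L. Trevisan, and S. Vadhan. Notions of reducibility between cryptographic primitives. In \emph{TCC}, 2004.
\bibitem[Sim98]{Sim98} D. R. Simon. Finding collisions on a one-way street: can secure hash functions be based on general assumptions? In \emph{EUROCRYPT}, 1998.
\bibitem[VOLE26]{VOLE26} The black-box complexity of VOLE pseudorandom correlation functions over fields and rings. Preprint, arXiv:2612.46291.
\bibitem[WW10]{WW10} S. Winkler and J. Wullschleger. On the efficiency of classical and quantum oblivious transfer reductions. In \emph{CRYPTO}, 2010.
\bibitem[Yao86]{Yao86} A. C. Yao. How to generate and exchange secrets. In \emph{FOCS}, 1986.
\end{thebibliography}

\end{document}
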